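# Exact Bounds on Dislocation-Mediated Melting Curves at All Pressures

Claude

*Autonomous unpublished manuscript*

**Abstract**

Within the dislocation theory of melting we derive bounds on the melting curve which hold at any pressure and for any elastic anisotropy, with all defect interactions retained. For a cubic crystal, $T_m(p)/T_m(0)$ lies between the least and the greatest of four ratios, formed from the atomic volume, the two shear moduli and two biaxial moduli. No assumption about the critical dislocation density is needed. If the transition of Kleinert's defect model is first order, with a latent heat of at least $\ell T_m$ per atom, we further confine the melting curve to a band around an explicit formula. The logarithmic width of this band is $3/(2\ell)-1$ times that of the first. We compare the bounds with data on Na, Al, Cu and the Coulomb crystal. We also show that, for an isotropic solid with $\ell\ge 8/7$, the Lindemann criterion holds along the melting curve if and only if the Poisson ratio is constant.

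*Key words:* melting curve, dislocation, high pressure, elastic anisotropy, latent heat, correlation inequality

## 1 Introduction

Melting has been attributed to the proliferation of dislocations since the work of Mott [1]. Stacey and Irvine [2] obtained a melting slope from this picture by inserting the volume and energy of a dislocation in the Clausius–Clapeyron equation. Burakovsky, Preston and Silbar [3,4] treated the dislocations as non-interacting strings and found (with $k_B=1$)

$$
\frac{T_m(p)}{T_m(0)}=\frac{G(p)\,v(p)}{G(0)\,v(0)}, \tag{1}
$$

where $G$ is the shear modulus and $v$ the volume per atom. With extrapolated moduli, Eq. (1) gave melting curves up to about twice the ambient bulk modulus $B$. Its derivation takes the crystal to be isotropic and ignores changes of the Poisson ratio $\nu$. It also assumes that the dislocation density at melting, in lattice units, does not depend on pressure.

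Later work extended the range of Eq. (1) without controlling its error. The unified melt-shear model [5] applies it at all densities, but takes it as an input. The recent loop theory of Zaccone and Samwer [6] is again isotropic and non-interacting. Thermodynamic theories of parabolic melting lines [7,8] do not address the relation to the shear moduli.

The closest earlier work is that of Kleinert [9], whose lattice model contains anisotropy and all defect interactions, and its extension by Kleinert and Jiang [10]. Their melting formula locates the crossing of the leading terms of the low- and high-temperature expansions, and has no error bound. Rigorous work on three-dimensional dislocation ensembles [11,12] has established order at low temperature, but does not address the melting curve.

In this paper we compare two points of the melting curve directly, without calculating either melting temperature. We obtain two results. The first, Eq. (11), replaces Eq. (1) by exact upper and lower bounds. The second, Eq. (17), shows that the pressure dependence predicted by Kleinert's lowest-order formula is correct up to an error fixed by the latent heat. The main tool is an inequality of Regev and Stephens-Davidowitz [13] for Gaussian weights on lattices, which has been applied to spin and height models in ref. [14]. To our knowledge, neither result has been given before.

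## 2 Melting curve equation

We work with the defect model of ref. [9]; interacting strings are treated at the end of Section 2.2. Consider a periodic cubic grid of $N^3$ cells, $N$ odd, each of volume $v$. Lengths are measured in cell edges. The displacement $u_i$ lives on the links in direction $i$. Diagonal components of symmetric tensors live on sites, and off-diagonal components on plaquettes. With $\nabla_i$ the centered difference, the energy is

$$
H=\frac v2\sum e:C:e,\qquad e_{ij}=\tfrac12(\nabla_iu_j+\nabla_ju_i)+\bar e_{ij}-e^p_{ij}. \tag{2}
$$

The plastic strain takes all values for which $e^p_{ii}$ and $2e^p_{ij}$ ($i\ne j$) are integers. The uniform strain $\bar e$ is free, since the pressure is fixed. The tensor $C$ contains the stress-strain coefficients of the defect-free crystal at the given $p$ and $T$. It is positive definite and continuous in $p$ and $T$, and we write $S=C^{-1}$.

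In Fourier space $\nabla_j\to iK_j$, with $K_j=2\sin(k_j/2)$ and $|k_j|<\pi$. Let $n=K/|K|$, and let $\tau(k)$ be the projection of $e^p(k)$ on the symmetric tensors lying in the plane normal to $n$. The other three components of $e^p(k)$ can be absorbed in $u$. Integration over $u$ and $\bar e$ therefore gives a smooth phonon factor and leaves the defect energy

$$
E=\frac v2\sum_{k\neq0}\tau(k)^*:M(n):\tau(k). \tag{3}
$$

Here $M(n)$ is the $3\times3$ matrix defined by

$$
\tau:M:\tau=\min_w\,(\tau-n\odot w):C:(\tau-n\odot w),\qquad n\odot w=\tfrac12(n\otimes w+w\otimes n).
$$

Being a Schur complement of $C$, it is the inverse of $S$ restricted to stresses with $\sigma n=0$. Thus $M(n)$ is the plane-stress stiffness of a plate with normal $n$. For crystals of lower than cubic symmetry we take Eq. (3) as the definition of the model.

Plastic strains with the same $\tau$ describe the same defect state. The defect density $\eta_{ij}=\epsilon_{ikl}\epsilon_{jmn}\nabla_k\nabla_m e^p_{ln}$ has entries in $\frac12\mathbb Z$. Up to a sign and a quarter turn about $n$, its Fourier transform is $K^2\tau(k)$. The defect states $q=\{\tau(k)\}$ therefore form a lattice $\Lambda$ of rank $3(N^3-1)$, which does not depend on pressure. Their weight is $\exp(-q\cdot Aq/2)$, where $A=vM/T$.

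### 2.1 Monotonicity of the shear rigidity

Let $\Lambda$ be any lattice, $A$ any positive definite form, and $\Sigma(A)=\langle q\otimes q\rangle$. Matrix inequalities are meant in the sense of quadratic forms. The properties of $\Sigma$ that we need are due to ref. [13]. We include a short proof by Ginibre's method of duplicate variables [15].

Take independent copies $q,q'$ and put $q_\pm=q\pm q'$. The pair $(q_+,q_-)$ runs over all pairs of lattice vectors in a common coset of $2\Lambda$, and its weight factorizes. Hence, for any real function $F$ of polynomial growth,

$$
\langle F(q_+)F(q_-)\rangle\propto\sum_{\rm cosets}\Big(\sum_{q\in\,\rm coset}F(q)\,e^{-q\cdot Aq/4}\Big)^2\ge0. \tag{4}
$$

The choices $F=(a\cdot q)(b\cdot q)$ and $F=(a\cdot q)\sin(h\cdot q/2)$ give

$$
{\rm Cov}\big[(a\cdot q)^2,(b\cdot q)^2\big]\ge0,\qquad {\rm Cov}\big[(a\cdot q)^2,\cos h\cdot q\big]\le0. \tag{5}
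$$

Every positive form is a sum of squares $(b\cdot q)^2$. Differentiating $\langle(a\cdot q)^2\rangle$ along the segment from $A_0$ to $A_1$, we find

$$
A_1\ge A_0\quad\Longrightarrow\quad\Sigma(A_1)\le\Sigma(A_0). \tag{6}
$$

The indicator function of a sublattice is an average of functions $\cos h\cdot q$. By the second of Eqs. (5), restricting $q$ to a sublattice also lowers $\Sigma$.

Now impose a weak additional plastic strain $\phi$, so that $q\to q+\phi$. To second order it costs a free energy $\frac T2\,\phi\cdot R\phi$. Expanding both sides of the Poisson formula

$$
\sum_{q\in\Lambda}e^{-(q+\phi)\cdot A(q+\phi)/2}\propto\sum_{\sigma\in\Lambda^*}e^{-2\pi^2\sigma\cdot A^{-1}\sigma}\cos(2\pi\sigma\cdot\phi),
$$

we obtain

$$
R=A-A\Sigma A=4\pi^2\langle\sigma\otimes\sigma\rangle_{\Lambda^*}. \tag{7}
$$

Since the right-hand side is non-negative,

$$
0\le\Sigma\le A^{-1}. \tag{8}
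$$

Moreover, Eq. (6) applied to the dual lattice $\Lambda^*$ shows that $R$ *increases with* $A$.

We take for $\phi$ the shear wave $\phi_{12}\propto\cos(2\pi x_3/N)$, of unit norm. In a cubic crystal without defects $\phi\cdot R\phi=2vC_{44}/T$, and defects screen this value. We call the system solid if $\liminf_{N\to\infty}\phi\cdot R\phi>0$, and molten otherwise.

Because $R$ increases with $A$, there is a single threshold $\Phi(vM)$ at fixed moduli. The system is solid for $T<\Phi$ and molten for $T>\Phi$. The function $\Phi$ is non-decreasing and homogeneous of degree one, and hence continuous. In the Appendix we prove that $0<\Phi<\infty$. On the melting curve $T_m=\Phi(vM)$, with $v$ and $M$ evaluated at $(p,T_m)$.

### 2.2 Bounds at arbitrary pressure

Let the subscripts 0 and 1 denote the points of the melting curve at pressures $0$ and $p$. Let $r_-$ and $r_+$ be the minimum and maximum of

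$$
\frac{v_1}{v_0}\;\frac{\sigma:S_0:\sigma}{\sigma:S_1:\sigma} \tag{9}
$$

over all plane stresses, i.e., non-zero symmetric $\sigma$ with $\det\sigma=0$. For every $n$ we then have

$$
r_-\,v_0M_0\le v_1M_1\le r_+\,v_0M_0. \tag{10}
$$

The monotonicity and homogeneity of $\Phi$ give our first result:

$$
\boxed{\;r_-\le\frac{T_m(p)}{T_m(0)}\le r_+\;} \tag{11}
$$

For a cubic crystal the extremes can be found in closed form. Put $C'=(C_{11}-C_{12})/2$. Let $\sigma_E$ be the traceless diagonal part of $\sigma$, and $\sigma_T$ its off-diagonal part. Then

$$
\sigma:S:\sigma=\frac{({\rm tr}\,\sigma)^2}{9B}+\frac{|\sigma_E|^2}{2C'}+\frac{|\sigma_T|^2}{2C_{44}}.
$$

A plane stress has rank at most two, so $({\rm tr}\,\sigma)^2\le2|\sigma|^2$. Equivalently, $({\rm tr}\,\sigma)^2=6f\,(|\sigma_E|^2+|\sigma_T|^2)$ with $0\le f\le1$. It follows that

$$
\sigma:S:\sigma=\frac{|\sigma_E|^2}{2}\Big(\frac{1-f}{C'}+\frac f{Y'}\Big)+\frac{|\sigma_T|^2}{2}\Big(\frac{1-f}{C_{44}}+\frac f{Y_{44}}\Big),
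$$

where

$$
Y'=\frac{3BC'}{3B+4C'},\qquad Y_{44}=\frac{3BC_{44}}{3B+4C_{44}}
$$

are one sixth of the biaxial moduli of (100) and (111) plates. The coefficients of the four reciprocal moduli are non-negative and depend only on $\sigma$. Therefore

$$
r_-=\min_X\frac{v_1X_1}{v_0X_0},\qquad r_+=\max_X\frac{v_1X_1}{v_0X_0},\qquad X\in\{C',\,C_{44},\,Y',\,Y_{44}\}. \tag{12}
$$

The four values are attained by the two pure shears and by $\sigma=1-n\otimes n$ with $n$ along [100] and [111]. The constants in Eq. (10) are thus the best possible.

If $r_-=r_+$, Eq. (11) reduces to Eq. (1). In that case $A$ is the same at both points, and so is the whole distribution of defects. The constancy of the critical density assumed in ref. [4] is then a consequence of the theory.

For moduli that do not depend on temperature, Eqs. (11) and (12) place $d\ln T_m/dp$ between the least and the greatest of the four numbers $d\ln X/dp-1/B$. A melting curve can therefore fall only if one of these numbers is negative.

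The proof of Eq. (11) used only the lattice structure of the defect states and the form of Eq. (3). It therefore also covers the strings of refs. [3,4] with their interactions restored. These are dislocations on the edges of any crystal lattice, in an anisotropic continuum, with cores smeared over a fixed fraction of the lattice spacing. The sum in Eq. (3) then runs over all $k\ne0$, with $n=k/|k|$, and $\phi$ is a real-valued slip wave. A core energy equal to $vG_c$ times a fixed positive quadratic form in the Burgers vectors adds $G_c$ to the list in Eq. (12). This changes nothing if $G_c$ is the Voigt, Reuss or Hill shear modulus, whose ratios lie between those of $C'$ and $C_{44}$.

### 2.3 The latent heat and the position of the curve

We return to the model of Eq. (2) and locate $T_m(p)$ within the bounds. Choose coordinates $q_\alpha$ in which $v_0M_0$ is the identity and $v_1M_1$ is diagonal. There are three eigenvalues $r_\alpha$ for each $k$, and all lie in $[r_-,r_+]$.

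Join the two points by interpolating $S/v$ linearly in a parameter $0\le t\le1$. Then $E=\frac12\sum a_\alpha q_\alpha^2$, with

$$
a_\alpha(t)=\frac{r_\alpha}{(1-t)r_\alpha+t},\qquad x_\alpha(t)\equiv\frac{d\ln a_\alpha}{dt}=\frac{r_\alpha-1}{(1-t)r_\alpha+t}.
$$

At each $t$, $x_\alpha$ increases with $r_\alpha$. Hence $x_-\le x_\alpha\le x_+$, where $x_\pm$ correspond to $r_\pm$ and $\int_0^1x_\pm\,dt=\ln r_\pm$.

Let $W_N(t,T)=N^{-3}\ln\sum_qe^{-E/T}$. We now make one assumption, namely that melting is an ordinary first-order transition along this segment. Precisely:

- $W=\lim W_N$ exists.
- The line $T_m(t)$ is continuously differentiable, and $W$ is continuously differentiable up to it from either side.
- The jump of $T\partial_TW$ across the line is $\ell(t)\ge\ell>0$.

The latent heat per atom at fixed moduli is then $\ell(t)T_m$. Expansions and simulations support a first-order transition in this model [9], but we do not prove it.

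The derivatives of $W_N$ are

$$
T\partial_TW_N=\frac1{2N^3T}\sum_\alpha a_\alpha\langle q_\alpha^2\rangle,\qquad
\partial_tW_N=-\frac1{2N^3T}\sum_\alpha x_\alpha a_\alpha\langle q_\alpha^2\rangle. \tag{13}
$$

Off the line they converge to those of $W$. Indeed, $W_N$ is convex in $1/T$, and $\partial_t^2W_N$ is a variance plus a term which Eq. (8) bounds uniformly in $N$.

Take $T_\pm=T_m(t)\pm\delta$ and define

$$
d_\alpha=\frac{a_\alpha}{T_+}\Big(\langle q_\alpha^2\rangle_{T_+}-\langle q_\alpha^2\rangle_{T_-}\Big).
$$

Equation (6) gives $d_\alpha\ge0$, and Eq. (8) gives $d_\alpha\le1$. Thus no mode can give up energy on melting, and none can absorb more than $T_m/2$.

Let an overbar denote the mean over modes, in the limit $N\to\infty$ followed by $\delta\to0$. There are three modes per atom, so by Eq. (13) the jumps of $T\partial_TW$ and $\partial_tW$ are $\frac32\overline d$ and $-\frac32\overline{xd}$. Since $W$ is continuous along the line,

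$$
\overline d=\tfrac23\,\ell(t),\qquad \frac{d\ln T_m}{dt}=\frac{\overline{xd}}{\overline d}. \tag{14}
$$

In particular, $\ell\le3/2$.

Put $\theta=2\ell/3$ and $\tilde d_\alpha=d_\alpha\ell/\ell(t)$. These numbers lie in $[0,1]$ and have mean $\theta$. By Eq. (14),

$$
\overline x-\theta\,\frac{d\ln T_m}{dt}=\overline{x(1-\tilde d)},
$$

and the right-hand side lies between $(1-\theta)x_-$ and $(1-\theta)x_+$. Integration over $t$ yields

$$
(1-\theta)\ln r_-\le\ln r_*-\theta\ln\frac{T_m(p)}{T_m(0)}\le(1-\theta)\ln r_+, \tag{15}
$$

where $r_*$ is the geometric mean of the $r_\alpha$.

To evaluate $r_*$, let $D(n)=\det(n_jC_{ijkl}n_l)$ be the determinant of the acoustic tensor. The block of $C$ on the tensors $n\odot w$ has determinant $4D$, so $\det M=\det C/4D$. For a cubic crystal $\det C=96BC'^2C_{44}^3$. Hence

$$
r_*=\frac{v_1G_{*1}}{v_0G_{*0}},\qquad G_*^3=3BC'^2C_{44}^3\,\exp\Big\{-\int\frac{d^3k}{(2\pi)^3}\ln D(n)\Big\}. \tag{16}
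$$

Equation (15) now becomes our second result:

$$
\boxed{\;r_*\Big(\frac{r_*}{r_+}\Big)^{\epsilon}\le\frac{T_m(p)}{T_m(0)}\le r_*\Big(\frac{r_*}{r_-}\Big)^{\epsilon},\qquad\epsilon=\frac3{2\ell}-1\;} \tag{17}
$$

Up to a constant, $vG_*$ is Kleinert's lowest-order melting temperature [9,10]. Equation (17) bounds the effect of all higher orders on its pressure dependence. The logarithmic width of the band is $\epsilon\ln(r_+/r_-)$. It is four times narrower than Eq. (11) for $\ell=1.2$, fourteen times narrower for $\ell=1.4$, and of zero width for $\ell=3/2$.

## 3 Melting curves: comparison with data

The integral in Eq. (16) can be bounded by hand. For a cubic crystal, $D$ is affine in $P=n_1^2n_2^2+n_2^2n_3^2+n_3^2n_1^2$ and $Q=n_1^2n_2^2n_3^2$. Therefore

$$
D=(1-4P+9Q)\,D_{100}+4(P-9Q)\,D_{110}+27Q\,D_{111}, \tag{18}
$$

where

$$
D_{100}=C_{44}^2\big(B+\tfrac43C'\big),\qquad
D_{110}=C'C_{44}\big(B+\tfrac13C'+C_{44}\big),
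$$
$$
D_{111}=\tfrac19(2C'+C_{44})^2\big(B+\tfrac43C_{44}\big).
$$

The three coefficients are non-negative, the first by Schur's inequality and the second by the inequality of the means. Thus $r_*$ lies between the extremes of the three values obtained by replacing $D(n)$ with $D_{100}$, $D_{110}$ or $D_{111}$.

Table 1 gives the resulting initial slopes. As in ref. [4], we use room-temperature moduli in place of those at $T_m$. We also ignore the difference between adiabatic and isothermal moduli.

| | $B,\ C',\ C_{44}$ (GPa) | Pressure derivatives | Eq. (11) | $T_m\propto vG_*$ | Measured |
|---|---|---|---|---|---|
| Na | 6.60, 0.585, 4.19 | 3.60, 0.226, 1.63 | 87–115 | 89–97 | $\approx85$ |
| Al | 76.4, 23.2, 28.3 | 5.19, 1.62, 2.31 | 52–64 | 56–60 | 59–65 |
| Cu | 137, 23.5, 75.4 | 5.59, 0.580, 2.35 | 24–38 | 28–31 | 36–42 |

*Table 1. Initial melting slopes in K/GPa. Elastic data are from ref. [16], and measured slopes from refs. [4,17]. The range given for $vG_*$ is that allowed by Eq. (18).*

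The agreement is good for Al. For Na the measured slope is a few percent below the lower bound, which is comparable to the adiabatic correction. For Cu the $vG_*$ slope is too small, as the slope from Eq. (1) was found to be in ref. [4]. Equation (11) shows that, with these inputs, no treatment of anisotropy or defect interactions within the theory can raise it above 38 K/GPa. A larger slope must come from the temperature dependence of the moduli or from physics outside the model.

Since Eq. (11) involves only the two end points, it can also relate bcc Na at zero pressure to the bcc Coulomb crystal, the high-compression limit of classical matter. The latter has $vC'=0.0245$ and $vC_{44}=0.1827$ in units of $Z^2e^2/a$, where $a$ is the ion-sphere radius [18], and $B\gg C_{44}$. For Na, with $v=39.4$ Å$^3$ and $T_m=371$ K, the four values of $vX/T_m$ are 4.50, 32.2, 4.02 and 17.5.

Equation (11) then confines $\Gamma_m=Z^2e^2/aT_m$ between about 95 and 184, and $vG_*$ gives a value between 147 and 175. The accepted value is 175 [19]. This is only a rough test, since it combines room-temperature moduli with static ones.

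## 4 The range of validity of the bounds

Equations (11) and (17) contain no expansion in $p/B$ and no assumed equation of state. Their widths depend only on how the ratios $C'/C_{44}$ and $C_{44}/B$ differ between the two points. Compression as such introduces no error. Even the limit $B/C_{44}\to\infty$ is harmless, because $Y'\to C'$ and $Y_{44}\to C_{44}$.

The bounds do require the same crystal structure, with the same cell shape, at both points. They also require the moduli of the defect-free crystal at the melting temperature as inputs. They are statements about classical defects in a harmonic medium, and do not include electronic changes on melting or core energies that vary independently of the moduli.

Within the model, Eq. (11) is unconditional, whereas Eq. (17) depends on the first-order assumption of Section 2.3. We have not calculated $\ell$. It is the entropy of fusion when the moduli are independent of temperature, and for simple metals the measured entropy is of order one. With thermal softening, however, the model's entropy of fusion exceeds $\ell$, so the measured value should not be substituted without correction.

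## 5 Relation to the Lindemann criterion

Reference [4] found that Eq. (1) reproduces the Lindemann criterion if $B\propto G$, and argued that the two approaches differ in general. We can now give the exact condition for an isotropic solid.

In this case the eigenvalues of $M$ are $2G$, $2G$ and $2G\chi$, where $\chi=(1+\nu)/(1-\nu)$. Hence $G_*=G\chi^{1/3}$, and $T_m/Gv$ is a function of $\chi$ alone. Define

$$
w=\frac{d\ln(T_m/Gv)}{d\ln\chi}.
$$

Equation (11) gives $0\le w\le1$. By Eq. (14), $w$ is the fraction of the latent heat absorbed by the modes with eigenvalue $2G\chi$. These modes absorb at most $T_m/2$ per atom, and the others at most $T_m$. Under the assumption of Section 2.3, therefore,

$$
1-\frac1\ell\le w\le\frac1{2\ell}. \tag{19}
$$

For $\ell>1$, Eq. (1) must fail whenever $\nu$ changes. For example, if $\nu$ rises from $1/3$ to $1/2$ and $\ell=1.2$, then $T_m/Gv$ rises by between 7.0% and 18.4%.

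The Lindemann number $L$ is defined by $L^2\propto\theta_D^2v^{2/3}/T_m$, where $\theta_D$ is the Debye temperature. Put $\zeta=G/(B+\frac43G)$, so that $\chi=3-4\zeta$. The Debye average of the sound speeds gives

$$
L^2\propto\frac{Gv}{T_m}\,\big(2+\zeta^{3/2}\big)^{-2/3},\qquad
\frac{d\ln L^2}{d\ln\chi}=\frac{\sqrt\zeta\,(3-4\zeta)}{4\,(2+\zeta^{3/2})}-w. \tag{20}
$$

The maximum of $\sqrt\zeta\,(3-4\zeta)$ is 1, so the first term on the right is less than $1/8$. If $\ell\ge8/7$, Eq. (19) gives $w\ge1/8$, and $L$ is a strictly decreasing function of $\nu$. The Lindemann number is then constant along the melting curve *if and only if* the Poisson ratio is constant.

## 6 Concluding remarks

We have replaced the approximate relation $T_m\propto Gv$ by bounds, Eq. (11), that are exact for interacting dislocations at any pressure and anisotropy. For a cubic crystal they require only the volume and the three elastic constants at the two melting points.

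For a first-order transition, the latent heat narrows these bounds to Eq. (17). This identifies $G_*$ as the modulus governing the melting curve of the defect model, with a known error. It also gives the condition under which the Lindemann criterion is exact for an isotropic solid.

A proof that the transition is first order, together with a lower bound on $\ell$, would make these last results unconditional. A sharper experimental test will need single-crystal moduli measured close to the melting curve.

## Appendix: existence of the transition

Consider all integer symmetric tensor fields $s$ on the grid with $\sum_j\nabla_js_{ij}=0$, weighted by $e^{-J|s|^2}$. Let $h$ be a tensor field with wave vectors $\pm(0,0,k_0)$, where $k_0=2\pi/N$. We first show by a Peierls argument that

$$
\langle(h\cdot s)^2\rangle\le\omega(J)\,k_0^4\,|h|^2, \tag{21}
$$

where $\omega(J)$ is independent of $N$ and decays exponentially at large $J$.

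Call two non-zero entries of $s$ adjacent if they occur in the same conservation equation, and split $s$ into connected clusters $\gamma$. Each cluster is separately conserved, and can be reversed in sign or removed. Reversal cancels the cross terms. Removal bounds the probability of a given cluster by $e^{-J|\gamma|^2}$. Hence

$$
\langle(h\cdot s)^2\rangle\le\sum_\gamma e^{-J|\gamma|^2}(h\cdot\gamma)^2.
$$

A cluster with $|\gamma|^2=j$ has diameter at most $j$, and the absolute values of its entries sum to at most $j$. At most $c^j$ such clusters contain a given entry, where $c$ is an absolute constant. Let $h_0$ be the amplitude of $h$, so that $h_0^2\le2|h|^2/N^3$.

If $j<N/4$, the cluster does not wind around the box. Summation by parts then shows that it is orthogonal to the strain of every quadratic displacement, i.e., to every affine symmetric tensor field. Taylor's formula gives $|h\cdot\gamma|\le k_0^2j^3h_0$. If $j\ge N/4$, the same bound holds because $k_0j>1$. Summing over the $6N^3$ entries proves Eq. (21), with $\omega=12\sum_{j\ge1}j^6c^je^{-Jj}$.

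Let $m_-$ and $m_+$ bound the eigenvalues of $M(n)$ from below and above.

*Low temperature.* The fields $2\eta$ form a sublattice of the fields $s$. Since $K^2\le12$, we have $E/T\ge J|2\eta|^2$ with $J=vm_-/1152T$. Also $A\phi\cdot q=h\cdot2\eta$, with $|h|=|A\phi|/2K_0^2$ and $K_0=2\sin(k_0/2)\ge2k_0/\pi$. Equations (6), (7) and (21), together with the sublattice property, give

$$
\phi\cdot R\phi\ge\frac{vm_-}{T}-2\,\omega(J)\Big(\frac{vm_+}{T}\Big)^2.
$$

The right-hand side is independent of $N$ and positive at small $T$. Thus $\Phi>0$.

*High temperature.* An element $\sigma$ of $\Lambda^*$ is conserved and has an integer product with every plastic strain. It therefore has integer entries, and $\Lambda^*$ is again a sublattice of the fields $s$. Moreover, $2\pi^2A^{-1}\ge J$ with $J=2\pi^2T/vm_+$. The same three equations give

$$
\phi\cdot R\phi\le4\pi^2\omega(J)\,k_0^4.
$$

At large $T$ this tends to zero as $N\to\infty$. Thus $\Phi<\infty$.
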